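\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\e}{\epsilon}
\newcommand{\sg}{\varsigma}
\newcommand{\kA}{\mathsf{A}}
\newcommand{\kB}{\mathsf{B}}
\newcommand{\kC}{\mathsf{C}}
\newcommand{\kD}{\mathsf{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[The Patterson-Wiedemann problem]{Exponential convergence in the Patterson-Wiedemann problem over all finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for every prime power $q$, the covering radius of the first order Reed-Muller code of length $q^n$ over $\FF_q$ is
\[
(q-1)q^{n-1}-q^{n/2-1}-O(q^{(1/2-c)n})
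\]
for some $c=c(q)>0$. This establishes the generalised Patterson-Wiedemann conjecture unconditionally and with a power saving, which is new also for Boolean functions. When $q$ is not a square, the resulting exponential rate of convergence is best possible up to the value of $c$. The functions that we obtain have an almost constant Fourier modulus. They come from a tree of Maiorana-McFarland functions, in which each node cancels a rounding error of its parent, and from a dense packing of copies of this tree.
\end{abstract}

\maketitle

\section{Introduction and results}

The \emph{nonlinearity} of a function from $\FF_q^n$ to $\FF_q$ is the least number of its values that must be changed to make it affine. The largest possible nonlinearity, written $\rho_q(n)$, is the covering radius of the first order Reed-Muller code $R_q(1,n)$. Following Schmidt~\cite{Sch2020}, define $\mu_q(n)$ by
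\[
\rho_q(n)=(q-1)q^{n-1}-\mu_q(n)\,q^{n/2-1}.
\]
Then $1\le\mu_q(n)\le\sqrt q$, and $\mu_q(n)=1$ whenever $n$ is even; see~\cite{HelKloMyk1978} for $q=2$ and~\cite{Led2013} in general. For odd $n$, few exact values are available. For instance, it was shown only recently~\cite{HouSabSla2026},~\cite{Li2026},~\cite{WanLouWan2026} that the bound $\rho_2(9)\ge242$ of Kavut and Y\"ucel~\cite{KavYuc2010} is tight.

In 1983 Patterson and Wiedemann~\cite{PatWie1983} conjectured that $\mu_2(n)\to1$. Schmidt proved this in~\cite{Sch2019}. In~\cite{Sch2020} he showed that $\mu_q(n)\to1$ for a set of characteristics of density~$1$, and for every $q$ under the Generalised Riemann Hypothesis. These proofs depend on explicit evaluations of Gauss sums and on the equidistribution of their powers, and they do not provide a rate of convergence. Two questions thus remain: does the limit equal $1$ for every $q$, and how quickly is it approached? Our main result answers both.

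\begin{theorem}
\label{thm:main}
For every prime power $q$, there are $C,c>0$ such that
\[
1\le\mu_q(n)\le1+Cq^{-cn}\quad\text{for all $n$}.
\]
\end{theorem}

Faster than exponential convergence is impossible in general. Indeed, if $q$ is not a square and $n\ge3$ is odd, then $\mu_q(n)q^{n/2-1}$ is an integer whose square is at least the nonsquare $q^{n-2}$. Hence $\mu_q(n)^2\ge1+q^{2-n}$. For such $q$, we conclude that
\[
\log(\mu_q(n)-1)=-\Theta(n)\quad\text{as $n\to\infty$ through odd values}.
\]

The functions behind Theorem~\ref{thm:main} behave like bent functions at every frequency.

\begin{theorem}
\label{thm:flat}
For every prime power $q$, there are $C,c>0$ with the following property. For each odd $n$, there is a function $f:\FF_q^n\to\FF_q$ such that
\[
1-Cq^{-cn}\le q^{-n/2}\,\bigg\lvert\sum_{x\in\FF_q^n}\omega(f(x)-\xi\cdot x)\bigg\rvert\le1+Cq^{-cn}
\]
for all $\xi\in\FF_q^n$ and all nontrivial additive characters $\omega$ of $\FF_q$.
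\end{theorem}

In particular, the Sylvester-Hadamard matrix of order $N$ maps some $\pm1$ vector to a vector all of whose entries have modulus $\sqrt N+O(N^{1/2-c})$. Our value of $c$ is very small, and we do not determine the best one.

As in~\cite{Sch2019} and~\cite{Sch2020}, we prescribe a function on most of the space and complete it by a rounding argument. The prescribed part is obtained in a different way, without Gauss sums. Its ingredients are versions of the Maiorana-McFarland construction~\cite{McF1973},~\cite{Dil1974}, and it is an approximate analogue of the self-dual bent functions studied in~\cite{CarDanParSol2010}. Section~\ref{sec:overview} reduces both theorems to Proposition~\ref{pro:selfdual} and explains the plan. Sections~\ref{sec:Phi}--\ref{sec:tree} construct a self-dual function with small support, and Section~\ref{sec:packing} fills the space with copies of it.

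\section{Proof overview}
\label{sec:overview}

Fix $q$. Implied constants depend only on $q$, and so does the positive constant $c$, which may change from line to line.

Let $\EE$ be the real algebra spanned by symbols $[a]$, for $a\in\FF_q$, subject to
\[
[a][b]=[a+b]\quad\text{and}\quad\sum_{a\in\FF_q}[a]=0.
\]
Its identity is $[0]=1$. The elements $[a]$ are the \emph{vertices} of a simplex~$\Delta$, which contains the real interval $[-1/(q-1),1]$. For $w\in\EE$, define $w(b)$ by linear extension of $[a](b)=q\1_{a=b}-1$, and put $\abs w=\max_b\abs{w(b)}$. The barycentric coordinates of $w$ are the numbers $(w(b)+1)/q$. Each nontrivial additive character of $\FF_q$ extends to a homomorphism $\EE\to\mathbb C$, and these homomorphisms separate the elements of $\EE$.

A \emph{space} is a finite-dimensional vector space over $\FF_q$ with a nondegenerate symmetric bilinear form. On a space $V$ of dimension $n$, let $\R$ be the real linear operator on functions $V\to\EE$ given by
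\[
\R(\1_{\{x\}}[a])(\xi)=q^{-n/2}\,[\langle x,\xi\rangle-a].
\]
Since $\sum_\xi[\langle x,\xi\rangle]=0$ for $x\ne0$, the operator $\R$ is an involution. On an orthogonal sum $V_1\perp V_2$, it maps $\phi_1(x_1)\phi_2(x_2)$ to $\R\phi_1(\xi_1)\R\phi_2(\xi_2)$. We call $\phi$ \emph{self-dual} if $\R\phi=\phi$. The link with nonlinearity is the identity
\begin{equation}
\#\{x:f(x)=\langle x,\xi\rangle-b\}=q^{n-1}+q^{n/2-1}\,\R[f](\xi)(b).   \label{eqn:count}
\end{equation}

If $Q$ is a nondegenerate quadratic form on $\FF_q^{2e}$ and $h$ is affine, then
\begin{equation}
\sum_x[Q(x)+h(x)]=\pm q^e[a]\quad\text{for some $a\in\FF_q$},   \label{eqn:quadratic}
\end{equation}
with $a=0$ when $h=0$. The sign is $+$ for hyperbolic and $-$ for elliptic forms, and so is the same for $Q$ and $-Q$. To see this, complete the square and count the values of a hyperbolic and of an anisotropic plane. We fix an anisotropic form $Q_0$ on $\FF_q^2$. By~\eqref{eqn:quadratic}, we have $\R[Q_0]=-[Q_0']$ for some function $Q_0'$ with $Q_0'(0)=0$.

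\begin{proposition}
\label{pro:selfdual}
For each odd $n$, there are a space $V$ of dimension $n$ and a self-dual function $\phi:V\to\Delta$ whose value is a vertex at all but a proportion $O(q^{-cn})$ of the points.
\end{proposition}

To pass from $\phi$ to an $\FF_q$-valued function, we round at random. Define the \emph{defect} of $w\in\Delta$ to be $1$ minus its largest barycentric coordinate.

\begin{lemma}
\label{lem:rounding}
If $\dim V=n$ and $\phi:V\to\Delta$ has average defect $\delta$, then there is $f:V\to\FF_q$ such that $\abs{\R[f]-\R\phi}=O(\sqrt{n\delta}+nq^{-n/2})$ at every point.
\end{lemma}
\begin{proof}
Choose the values $f(x)$ independently, with the barycentric coordinates of $\phi(x)$ as probabilities. Then $\R[f]$ has expectation $\R\phi$. Each of the $q^{n+1}$ counts in~\eqref{eqn:count} is a sum of independent indicators with total variance at most $\delta q^n$. Apply Bernstein's inequality and the union bound.
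\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:flat}]
We may assume that $n\ge3$ is odd. Take $\phi$ from Proposition~\ref{pro:selfdual} in dimension $n-2$. Lemma~\ref{lem:rounding} gives $g$ with $\abs{\R[g]-\phi}\le\delta$ everywhere, where $\delta=O(q^{-cn})$. The function $\R[g]/(1+\delta)$ takes values in $\Delta$ and has average defect $O(q^{-cn})$. Rounding it in turn gives $f$ with $\R[f]=[g]+O(q^{-cn})$ everywhere. After adjoining two variables, we have
\[
\R[f+Q_0]=-[g+Q_0']+O(q^{-cn}).
\]
Since $-[a](b)\le1$ for all $a$ and $b$, Theorem~\ref{thm:main} follows from~\eqref{eqn:count}. Applying the nontrivial characters gives Theorem~\ref{thm:flat}.
\end{proof}

We now describe the proof of Proposition~\ref{pro:selfdual}. A \emph{block} is a space $B=U\times U$, where $U$ is a coordinate space, with the form
\[
\langle(x,y),(x',y')\rangle=x\cdot y'+y\cdot x'.
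\]
We call $y$ the \emph{label} of $(x,y)$. We shall work in the spaces $\FF_q\perp B^M$, in which the first coordinate is called $z$, has the form $zz'$, and is not part of the label. Labels thus lie in $U^M$. A \emph{piece on $Y$} is a function whose value is a vertex at all points with label in $Y$, and zero elsewhere. For $Y\subseteq U$ and maps $\pi:Y\to U$ and $g:Y\to\FF_q$, summation over $x$ gives the Maiorana-McFarland formula
\begin{equation}
\R\big(\1_Y(y)[x\cdot\pi(y)-g(y)]\big)(x',y')=\sum_{y\in\pi^{-1}(y')}[y\cdot x'+g(y)].   \label{eqn:MM}
\end{equation}
In particular, $\1_Y(y)[x\cdot y]$ is self-dual for every $Y$.

In odd dimension, the transforms of our pieces will be pieces multiplied by odd powers of $\sqrt q$. We therefore have to deal with functions $\beta\sigma$, where $\sigma$ is a piece and $\beta$ is real. We round $\beta\sigma$ to a piece in such a way that the transform of the rounding error is a sum of functions $\beta'\sigma'$ supported on unused labels. These are rounded in turn, and so on. The sum of all rounded functions is self-dual, because each error is accompanied by its transform. Rounding to $k$ digits consumes $O(k)$ coordinates, and different branches of the process use the same coordinates. This is the source of the exponential rate.

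The outcome is the following proposition. The colours in it are needed only for the packing in Section~\ref{sec:packing}.

\begin{proposition}
\label{pro:tree}
There is an integer $C_0=C_0(q)$ such that the following holds for every finite set $X$ of \emph{colours} and every $\delta>0$. There are a block $B=U\times U$, a finite set of \emph{marks}, and the following pairwise disjoint subsets of $U$:
\begin{itemize}
\item a nonempty set $P$, called the \emph{blank};
\item some \emph{initial zones}, of total size at most $C_0\abs P$;
\item one \emph{marked zone} for each mark and each colour, of total size at most $\delta\abs P$.
\end{itemize}
A \emph{word} is a sequence of $M$ symbols, each being the blank, an initial zone, or a mark. A word $w$ and a colouring $\chi\in X^M$ of the positions determine a product set $Y_\chi(w)\subseteq U^M$. For all large even $M$, there are a set $W$ of words, containing the blank word, and integers $\ell(w)\le M/2$ with these properties.
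\begin{enumerate}[(i)]
\item Each $w\in W$ is short or long. A \emph{short} word is blank after position $1$ and has $\ell(w)\le1$. A \emph{long} word is blank after position $2\ell(w)$ and contains at least $\ell(w)/4>0$ marks.
\item For each $\chi$, there is a self-dual function $\FF_q\perp B^M\to\Delta$ that vanishes at all labels outside $\bigcup_{w\in W}Y_\chi(w)$. If $y\in Y_\chi(w)$ and $\ell(w)\le M/20$, then its value is a vertex at all but a proportion $2^{-M/4}$ of the points with label $y$.
\end{enumerate}
\end{proposition}

\section{The function $\Phi$}
\label{sec:Phi}

In this section we round a real number $\beta$ to a function $\Phi$ with mean $\beta$ that takes mostly vertex values. An \emph{expansion} of a function $\Phi$ on a coordinate space is an identity
\[
\Phi(t)=\sum_s\gamma(s)\,[s\cdot t+a_s],
\]
where the \emph{coefficients} $\gamma(s)$ are real, $a_s\in\FF_q$, and $a_0=0$. We call $s$ a \emph{frequency}. Expansions in disjoint sets of variables can be multiplied. Since $[Q_0]=-\R[Q_0']$, the function $[Q_0]$ has an expansion with all $q^2$ coefficients equal to $-1/q$.

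The first lemma takes care of the less significant digits of $\beta$.

\begin{lemma}
\label{lem:psi}
Let $r\ge2$ and $k^*\ge1$ be integers, let $\alpha\in[0,1]$, and put $\lambda=(q-1)q^{-r}$. There is a $[0,1]$-valued function $\psi$ of $t_2,\dots,t_{k^*}\in\FF_q^r$ that equals $0$ or $1$ outside a proportion $\lambda^{k^*-1}$ of the points and has an expansion with constant coefficient $\alpha$. If $s_k$ is the last nonzero component of a frequency, then the corresponding coefficient has modulus at most $\min(\alpha,\lambda^{k-2})$.
\end{lemma}
\begin{proof}
Partition $\FF_q^r$ into its orbits under $\FF_q^*$; each has density at most $\lambda$. Begin with $\psi_1=\alpha$ and regard the whole space as undecided. To obtain $\psi_k$, split the undecided set according to the orbit of $t_k$. Assign $0$ or $1$ to all parts but one, and a value in $[0,1]$ to the last part, so that the mean is preserved. This last part is the new undecided set. Let $\psi=\psi_{k^*}$.

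Since $\psi$ is invariant under $\FF_q^*$, its ordinary Fourier coefficients $\widehat\psi(s)$ are real, and $\psi(t)=\sum_s\widehat\psi(s)[s\cdot t]$, as one checks on each nontrivial character. We have $\abs{\widehat\psi(s)}\le\alpha$. If $s_k$ is the last nonzero component, then $\widehat\psi(s)$ is a Fourier coefficient of $\psi_k-\psi_{k-1}$, which is bounded by $1$ and supported on a set of density at most $\lambda^{k-2}$.
\end{proof}

We need only round numbers in four intervals, which we call \emph{kinds}. They depend on parameters $\eta$, $J$, and $\e=q^{-l}$, where $J$ and $l$ are positive integers:
\begin{align*}
\kA&=[1-\eta,1],&\kB&=q^{-1/2}\,[1-\eta,(1-\e)^J],\\
\kC&=[0,\eta/3],&\kD&=[-\eta^2,0).
\end{align*}
Part~(ii) of the next lemma says that the leading coefficients of $\Phi$ return to these intervals after multiplication by suitable odd powers of $\sqrt q$. Part~(i) will ensure that two successive roundings shrink the support.

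\begin{lemma}
\label{lem:Phi}
There is an integer $C_0=C_0(q)$ such that the following holds if $\eta$ is small, $J$ is large in terms of $\eta$, and $\e$ is small in terms of both. There is an integer $d$ and, for each kind $K$, a set $S_K\subseteq\FF_q^d$ containing $0$. Each $s\in S_K$ has an integer $e_K(s)\ge0$ and a sign $\sg_K(s)$, where $e_K(0)=0$ and $\sg_K(s)=1$ whenever $e_K(s)=0$. Each nonzero $s\in S_K$ has a kind $K(s)$. With $H_K(s)=q^{e_K(s)+1/2}$, these data have the following properties.
\begin{enumerate}[(i)]
\item We have $\kA(s)\ne\kA$ for all nonzero $s\in S_\kA$ and, for each $K$,
\[
\sum_{s\in S_K}H_K(s)^{-2}\le C_0,\qquad\sum_{s\ne0,\;K(s)\ne\kA}H_K(s)^{-2}\le C_0\eta.
\]
\item Let $\beta\in K$ and let $r,k^*,\lambda$ be as in Lemma~\ref{lem:psi}. There is a function $\Phi:\FF_q^d\times(\FF_q^r)^{k^*}\to\Delta$ whose value is a vertex outside a proportion $\lambda^{k^*-1}$ of the points. It has an expansion whose coefficients $\gamma(s,s')$ vanish for $s\notin S_K$ and satisfy $\gamma(0,0)=\beta$ and
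\begin{align}
\sg_K(s)H_K(s)\gamma(s,0)&\in K(s)\cup\{0\}&&\text{for $s\ne0$},   \label{eqn:coarse}\\
H_K(s)\abs{\gamma(s,s')}&\le\eta^{-1}\min(\e,q\abs\beta,\lambda^{k-2})&&\text{for $s'\ne0$},   \label{eqn:fine}
\end{align}
where $s'_k$ is the last nonzero component of $s'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in\FF_q^l$ and $u\in\FF_q$, we have
\[
\1_{v\ne0}=1-\e\sum_s[s\cdot v]\quad\text{and}\quad[u\1_{v=0}]=\1_{v\ne0}+\e\sum_s[s\cdot v+u].
\]
Let $\Lambda_m$ and $\Pi_m$ be products of $m$ copies of the first and of the second function, respectively, all in disjoint variables. Each factor has at most $2/\e$ nonzero frequencies. A frequency of either product that is nonzero in exactly $j$ factors has coefficient $\pm\e^j(1-\e)^{m-j}$, with a sign that does not depend on $m$.

For $K\in\{\kA,\kB\}$, write $\beta=(1-\alpha)(1-\e)^m$ with $0\le\alpha<\e$. Take $\psi$ from Lemma~\ref{lem:psi}, let $u_*$ be the first coordinate of $t_1\in\FF_q^r$, and put
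\[
\Phi=\Pi_m\,(1-\psi+\psi[u_*]).
\]
For $K=\kC$, write instead $1-\beta=(1-\alpha)(1-\e)^m$ with $0\le\alpha<\e$. Fix $m_1$ with $1-\eta/3\le\sqrt q(1-\e)^{m_1}\le(1-\e)^J$ and, with a further variable $u_0\in\FF_q$, put
\[
\Phi=1+(1-\psi)\,\Lambda_m\,(\Pi_{m_1}[u_0]-1).
\]
In all three cases $\Phi$ takes values in $\Delta$, is a vertex wherever $\psi\in\{0,1\}$, and has constant coefficient $\beta$. Also $\alpha\le\min(\e,q\beta)$. The first argument of $\Phi$ consists of all variables other than $t_1,\dots,t_{k^*}$. We have $m\le2\eta/\e$ for $K\in\{\kA,\kC\}$, and always $m,m_1\le q/\e$. Hence a common $d$ can be chosen. Let $S_K$ consist of $0$ and all frequencies in the first argument that occur as $\beta$ ranges over $K$.

Let $s\in S_K$ be nonzero and let $j$ be the number of factors of the products $\Lambda$ and $\Pi$ in which it is nonzero. There are two types.

In the first type, either $K=\kA$, or $K=\kC$ and $s$ does not involve $u_0$. Then $j\ge1$, and $\abs{\gamma(s,0)}$ is zero or $(1-\alpha)(1-\e)^{m-j}\e^j$. Put $H_K(s)=\e^{-j}q^{-1/2}$ and $K(s)=\kB$. Call $s$ \emph{exceptional} if it is nonzero in one of the first $J$ factors. If it is not exceptional and $\gamma(s,0)\ne0$, then $m-j\ge J$, and so $H_K(s)\abs{\gamma(s,0)}\in\kB$.

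In the second type, either $K=\kB$, or $K=\kC$ and $s$ involves $u_0$. Then $\abs{\gamma(s,0)}$ is zero or $\beta'(1-\e)^{-j}\e^j$ for some $\beta'\in\kB$. Put $H_K(s)=\e^{-j}q^{1/2}$ and $K(s)=\kA$. Call $s$ \emph{exceptional} if $j>J$. If it is not exceptional and $\gamma(s,0)\ne0$, then $H_K(s)\abs{\gamma(s,0)}\in\kA$.

For exceptional $s$ of either type, we amend these choices. We divide $H_K(s)$ by the least power of $q$ that is at least $3\sqrt q/\eta$, and set $K(s)=\kC$. Taking $\sg_K(s)$ to be the sign of the coefficient, we obtain~\eqref{eqn:coarse}. For small $\e$, we have $e_K(s)\ge1$ whenever $j\ge1$; the only nonzero frequency with $j=0$ is that of $[u_0]$, which has a positive coefficient. Moreover, \eqref{eqn:fine} follows from Lemma~\ref{lem:psi} and $H_K(s)\e^j\le\sqrt q\le1/\eta$.

Among $N$ factors, the frequencies with a given $j$ contribute at most $(2N\e)^j/j!$ to $\sum\e^{2j}$. Hence the nonexceptional frequencies contribute $O(\eta)$ to $\sum H_K(s)^{-2}$ in the first type, and $O(1)$ in the second. The exceptional ones contribute
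\[
O\bigg(\eta^{-2}\Big(J\e+\sum_{j>J}\frac{(4q)^j}{j!}\Big)\bigg),
\]
which is at most $\eta$ by the choice of $J$ and $\e$. This proves~(i) for these three kinds.

For $K=\kD$, multiply the function constructed for $-q\beta\in\kC$ by $[Q_0]$ in two new variables, and let $S_\kD=\FF_q^2\times S_\kC$. For $s\ne0$, the frequency $(\zeta,s)$ is given $H_\kD=qH_\kC(s)$, the sign $-\sg_\kC(s)$, and the kind $\kC(s)$. For $\zeta\ne0$, the frequency $(\zeta,0)$ has coefficient $\beta$. It is given the sign $-1$, the kind $\kC$, and the largest odd power $H_\kD$ of $\sqrt q$ not exceeding $1/(3\eta)$. These last frequencies contribute $O(\eta^2)$ to the sums in~(i), and~\eqref{eqn:coarse} and~\eqref{eqn:fine} continue to hold.
\end{proof}

\section{The block $B$}
\label{sec:block}

We next arrange for each frequency of $\Phi$ to be amplified by a prescribed factor and sent to its own set of labels.

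A \emph{device} consists of a block $U\times U$, a nonempty set $P\subseteq U$, a function $g:P\to\FF_q$, and maps $\pi_s:P\to U$ indexed by an \emph{input} $s$ from a coordinate space. We require that $\pi_s(y)$ is affine in $s$, that $\pi_0(y)=y$, and that, for both choices of sign,
\[
\R\big(\1_P(y)[x\cdot\pi_s(y)\pm g(y)]\big)=\sg(s)\,q^{e(s)}\cdot(\text{a piece on }\pi_s(P)),
\]
where $\sg(s)=\pm1$ and $\pi_s$ is $q^{2e(s)}$-to-one. We call $e(s)$ the \emph{exponent}, $\sg(s)$ the \emph{sign}, and $\pi_s(P)$ the \emph{zone} of $s$. The functions $\1_P(y)[x\cdot y\pm g(y)]$ are the \emph{blank pieces}. By~\eqref{eqn:MM}, they are interchanged by $\R$.

An orthogonal sum of devices, each receiving a linear function of a common input, is again a device. Exponents add, while signs and zones multiply.

\begin{lemma}
\label{lem:writer}
Let $e_0,e_1\ge0$ be integers and let $\sg_0$ be a sign, equal to $1$ if $e_0=0$. For each $s\in\FF_q^{d_1}$, let $e(s)\ge0$ be an integer and let $\sg(s)$ be a sign, equal to $1$ if $e(s)=0$. Suppose that $e(0)=0$. Then there is a device with inputs $(s,h)\in\FF_q^{d_1}\times\FF_q^{d_2}$ such that, for $(s,h)\ne0$:
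\begin{enumerate}[(i)]
\item the exponent is $e_0+e(s)+e_1\1_{h\ne0}$ and the sign is $\sg_0\sg(s)$;
\item the zone depends only on the pair $(s,\1_{h\ne0})$, and is disjoint from $P$ and from the zones of all other pairs;
\item a fixed set of coordinates of $\pi_{(s,h)}(y)-y$ equals $s$.
\end{enumerate}
\end{lemma}

We call such a device a \emph{writer}. It is important that its zones record $s$, but record nothing about $h$ except whether it vanishes.

\begin{proof}
We use three basic devices with inputs $s\in\FF_q^j$. The \emph{address device} has $U=\FF_q^j$, $P=\{0\}$, $g=0$, and $\pi_s(0)=s$.

For the other two, we express a product as a determinant, in the simplest instance of the method of Valiant~\cite{Val1979}. Fix $s^\circ\in\FF_q^j$. Let $a_1(s),\dots,a_m(s)$ be the affine functions $1-b(s_i-s^\circ_i)$, for $i\le j$ and $b\in\FF_q^*$. Their product is $\1_{s=s^\circ}$. Put $\theta=\1_{s^\circ\ne0}$ and define a linear map on $\FF_q^m$ by
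\[
M_sy=\big(y_2-a_1(s)y_1,\;\dots,\;y_m-a_{m-1}(s)y_{m-1},\;\theta y_1-a_m(s)y_m\big).
\]
It is singular exactly when $\1_{s=s^\circ}=\theta$, and then its kernel is a line on which $y_1$ is a coordinate. In particular $M_0$ is invertible. Put $L_s=M_0^{-1}M_s$.

For the \emph{point device}, let $s^\circ\ne0$ and $U=P=(\FF_q^m)^2$. Put $\pi_s(y,y')=(L_sy,L_sy')$ and $g(y,y')=Q(y_1,y_1')$, where $Q$ is a hyperbolic or an anisotropic form. By~\eqref{eqn:MM} and~\eqref{eqn:quadratic}, the input $s^\circ$ has exponent $1$ and the sign of our choice. All other inputs have exponent $0$ and sign $1$.

For the \emph{switch} with exponent $e\ge0$, let $s^\circ=0$ and identify $\FF_q^j$ with a field $F$. For $y=(y^{(1)},\dots,y^{(j+2e)})\in(\FF_q^m)^{j+2e}$, put $b(y)=(y_1^{(1)},\dots,y_1^{(j)})\in F$. Let $U=F\times(\FF_q^m)^{j+2e}$ and $P=\{(0,y):b(y)\ne0\}$, and define
\[
\pi_s(0,y)=\big(a,\,L_ay^{(1)},\dots,L_ay^{(j+2e)}\big),\quad\text{where $a=b(y)s$}.
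\]
This is affine in $s$. Let $g$ be a nondegenerate quadratic form in the coordinates $y_1^{(j+1)},\dots,y_1^{(j+2e)}$. For every $s\ne0$, the image of $\pi_s$ is the same set
\[
\bigcup_{a\in F^*}\{a\}\times(\operatorname{im}L_a)^{j+2e},
\]
which is disjoint from $P$. Indeed, a point of this set determines $b(y)=a/s$, hence also $y^{(1)},\dots,y^{(j)}$, and its fibre is an affine space with the $2e$ variables of $g$ as coordinates. By~\eqref{eqn:MM} and~\eqref{eqn:quadratic}, all nonzero inputs have exponent $e$ and a common sign, which we can choose if $e\ge1$ and which is $1$ if $e=0$.

Now take the sum of an address device on $s$, of $e(s^\circ)$ point devices on $s$ for each $s^\circ\ne0$, of a switch on $(s,h)$ with exponent $e_0$, and of a switch on $h$ with exponent $e_1$, choosing the signs as required.
\end{proof}

We now fix the constants for Proposition~\ref{pro:tree}, in the following order. Let $\kappa\ge20$ be a large integer and let $\eta$ be small, both in terms of $\delta/\abs X$. Put $r=4\kappa$ and $\lambda=(q-1)q^{-r}$. Since $\lambda^{4/5}q^{3\kappa}<1$, there is $k_0\ge50$ such that
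\begin{equation}
\eta^{-1}\lambda^{k-2}q^{3\kappa(k+1)}\le\lambda^{k/5}\le\eta^2\quad\text{for all $k\ge k_0$}.   \label{eqn:k0}
\end{equation}
Apply Lemma~\ref{lem:Phi} with $\e\le\lambda^{k_0}$, and put $e_K=0$ and $\sg_K=1$ outside $S_K$. Choose $k_1$ such that, for all $K$ and $s$,
\begin{equation}
k_1\ge e_K(s)+6\kappa\quad\text{and}\quad\abs{S_K}\sum_{L>k_1}q^{-L/2}<\frac12.   \label{eqn:k1}
\end{equation}
Choose $0<p\le1/300$ so small that
\begin{equation}
\sum_{i\le pL}\binom Liq^{5\kappa i}\le q^{L/2}\quad\text{for all $L\ge1$},   \label{eqn:p}
\end{equation}
and put $d'=\lceil(r+3)/p\rceil$. We use the following writers, in which unspecified exponents are $0$ and unspecified signs are $1$.
\begin{itemize}
\item The \emph{initial writer} has $s\in\FF_q^d$, no input $h$, and $(e,\sg)=(e_\kC,\sg_\kC)$.
\item A \emph{head} has an index $(K,s^\circ,i,K',\sg_0)$, where $s^\circ\in S_K$. Either $i=0$, $s^\circ\ne0$, and $K'=K(s^\circ)$, or else $3\kappa\le i<6\kappa$ and $K'\in\{\kC,\kD\}$. It has $s\in\FF_q^d$ and $h\in(\FF_q^r)^{k_1}$, the sign $\sg_0$, and
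\[
e_0=e_K(s^\circ)+1+i,\qquad e_1=3\kappa,\qquad(e,\sg)=(e_{K'},\sg_{K'}).
\]
\item There is a \emph{name writer} for each \emph{letter} in $\FF_q^{5\kappa}$. It has no input $s$, has $h\in\FF_q^d\times\FF_q^{d'}$, and has $e_0=3\kappa$.
\item There is a \emph{digit writer} for each \emph{letter} in $\FF_q$. It has $s\in\FF_q^r$, $h\in\FF_q^{d'}$, and $e_0=3\kappa$.
\end{itemize}
Each writer other than the initial one is taken in $2\abs X$ copies, indexed by a \emph{flag} in $\{0,1\}$ and a colour.

Let $B$ be the orthogonal sum of the blocks of all these writers and of one extra block with coordinates $(x_0,y_0)\in\FF_q^2$, whose blank is $\FF_q$ and whose blank piece is $[x_0y_0]$. The blank $P$ and the blank pieces of $B$ are the products of those of the summands. We view a zone of a writer as a subset of $U$ by multiplying it by the blanks of the other summands. All zones of nonzero inputs are then disjoint from $P$, and any two of them are equal or disjoint as in Lemma~\ref{lem:writer}.

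The initial zones are the zones of the initial writer for nonzero $s\in S_\kC$, intersected with $\{y_0=0\}$. Their total size is at most $\abs P\sum H_\kC(s)^{-2}\le C_0\abs P$. A mark consists of a noninitial writer, a flag, and a nonzero pair $(s,\1_{h\ne0})$, where $s\in S_{K'}$ in the case of a head. A mark and a colour determine a marked zone.

Fix a flag and a colour, and measure sizes relative to $\abs P$. The name writers contribute $q^{-\kappa}$ to the marked zones, and the digit writers at most $2q^{1-2\kappa}$. A zone of a head has size
\[
H_K(s^\circ)^{-2}H_{K'}(s)^{-2}\,q^{-2i-6\kappa\1_{h\ne0}}.
\]
By Lemma~\ref{lem:Phi}~(i), the terms with $i\ne0$ or $h\ne0$ sum to $O(q^{-6\kappa})$. In each remaining term, $K(s^\circ)\ne\kA$ or $K'(s)\ne\kA$, and so these terms sum to $O(\eta)$. The choice of $\kappa$ and $\eta$ therefore makes the total size of the marked zones at most $\delta\abs P$.

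\section{The tree}
\label{sec:tree}

We now complete the proof of Proposition~\ref{pro:tree}. Fix a large even $M$ and a colouring $\chi$. In each position we use only writers of the colour prescribed there, apart from the initial writer. The words that we construct do not depend on $\chi$, and we write $Y(w)$ for $Y_\chi(w)$.

The odd positions and the even positions form two \emph{tracks} of length $M/2$. A node of generation $j$ belongs to the track with the parity of $j$. Each node $v$ carries the following data:
\begin{itemize}
\item a word $w_v$, blank outside the first $\ell_v$ positions of its track;
\item a piece $\sigma_v$ on $Y(w_v)$ and a number $\beta_v$ of some kind $K_v$;
\item a head, whose parameters $e_0$ and $\sg_0$ we denote by $e_v$ and $\sg_v$;
\item an integer $\Theta_v\ge0$ and letters $\nu_1,\dots,\nu_M$, of which the first $\Theta_v$ lie in $\FF_q^{5\kappa}$ and the others in $\FF_q$.
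\end{itemize}
The letters will be chosen in Lemma~\ref{lem:distinct}. Put $H_v=q^{e_v+3\kappa\Theta_v-1/2}$ and let $v^-$ be the parent of $v$. We maintain the conditions
\begin{gather}
\R\sigma_v=\sg_vH_v^{-1}\cdot(\text{a piece on }Y(w_{v^-})),   \label{eqn:inv1}\\
\abs{\beta_v}\le\lambda^{\Theta_v/5}.   \label{eqn:inv2}
\end{gather}
Moreover, $\sigma_v$ has a blank piece as a factor in every position after the first $\ell_v$ on its own track, and after the first $\ell_{v^-}$ on the other track.

The root is slightly different. It has generation $0$, the blank word, $\beta_v=0\in\kC$, and $\ell_v=\ell_{v^-}=\Theta_v=e_v=0$ and $\sg_v=1$. It uses the initial writer in place of a head. Its piece is a product of blank pieces, except that $[x_0y_0]$ in position $1$ is replaced by $[zy_0]$. In the variables $z,x_0,y_0$, we have
\[
\R[zy_0]=q^{1/2}\,\1_{y_0=0}\,[zx_0].
\]
Thus~\eqref{eqn:inv1} holds for the root if $Y(w_{v^-})$ is read as the subset of $P^M$ with $y_0=0$ in position $1$. This accounts for the definition of the initial zones.

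Let $v$ be a node and abbreviate $\Theta=\Theta_v$ and $K=K_v$. Put
\[
k_*=\max(k_0,\lceil\Theta/5\rceil)\quad\text{and}\quad k^*=M/2-\ell_{v^-}-1-\Theta.
\]
If $k^*<k_*$, then $v$ has no children and we put $\phi_v=\beta_v\sigma_v$. Suppose from now on that $k^*\ge k_*$. The \emph{level} of a nonzero $s'\in(\FF_q^r)^{k^*}$ is the larger of $k_*$ and the index of its last nonzero component. The level of $0$ is $0$.

\begin{lemma}
\label{lem:hash}
There are linear maps $h_1,\dots,h_{\Theta+k^*}:(\FF_q^r)^{k^*}\to\FF_q^{d'}$ with the following property. If $s'\ne0$ has level $k$ and $L=\Theta+k$, then $h_i(s')=0$ for all $i>L$ and for at most $pL$ indices $i\le L$.
\end{lemma}
\begin{proof}
Choose the maps independently and uniformly, subject to the condition that $h_{\Theta+j}$ depends only on $s'_j,\dots,s'_{k^*}$ when $j>k_*$. For $s'$ of level $k$, the first $L$ values are independent and uniform, and the others vanish. The probability of failure is at most $\sum_{k\ge1}q^{rk}(2q^{-pd'})^{\Theta+k}<1$.
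\end{proof}

On the track to which $v$ does not belong, number the positions after the first $\ell_{v^-}$ by $0,1,\dots,\Theta+k^*$. For a frequency $(s,s')\in\FF_q^d\times(\FF_q^r)^{k^*}$, we use the following writers and inputs:
\[
\begin{array}{l|l|l}
\text{position}&\text{writer}&\text{input}\\\hline
0&\text{head of $v$}&(s,(s'_1,\dots,s'_{k_1}))\\
1\le i\le\Theta&\text{name writer with letter $\nu_i$}&(s,h_i(s'))\\
\Theta+j&\text{digit writer with letter $\nu_{\Theta+j}$}&(s'_j,h_{\Theta+j}(s'))
\end{array}
\]
Here $s'_j=0$ for $j>k^*$, and the initial writer receives only $s$. The flag is $0$ if the generation of $v$ is $0$ or $1$ modulo $4$, and $1$ otherwise.

The sum of the quantities $x\cdot(\pi_{\mathrm{input}}(y)-y)$ over these writers is linear in $(s,s')$. Write it as $(s,s')\cdot t$, where $t$ is a function on the support of $\sigma_v$. For each fixed label, $t$ is a linear function of the remaining variables, and it is surjective by Lemma~\ref{lem:writer}~(iii). Take $\Phi$ from Lemma~\ref{lem:Phi} with $\beta=\beta_v$, and put
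\[
\phi_v=\sigma_v\,\Phi(t).
\]
For each label in $Y(w_v)$, this function is a vertex at all but a proportion $\lambda^{k^*-1}$ of the points.

The node $v$ has one child $u$ for each $(s,s')\ne0$ with $\gamma(s,s')\ne0$. Let $k$ be the level of $s'$ and put $L=\Theta+k$. The \emph{window} of $u$ is the sequence of marks produced in positions $0,\dots,L$, with a blank wherever the input is zero. All later inputs vanish. The word $w_u$ is obtained by inserting this window into $w_{v^-}$, and
\begin{equation}
\ell_u=\ell_{v^-}+1+\Theta_v+k.   \label{eqn:length}
\end{equation}
If $v$ is the root, then $s'=0$ by~\eqref{eqn:fine}, and $w_u$ consists of an initial zone followed by blanks. If $s'=0$, then the window contains no blanks. Otherwise it has at most $pL$ blanks in positions $1,\dots,L$, and a blank in position $0$ is possible only if $k>k_1$. In either case, at least half of the window is not blank.

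Multiplication of $\sigma_v$ by $[(s,s')\cdot t]$ replaces $x\cdot y$ by $x\cdot\pi_{\mathrm{input}}(y)$ in the blank piece of each writer used. Hence~\eqref{eqn:inv1} and the definition of a device give
\begin{equation}
\R\big(\sigma_v\,[(s,s')\cdot t+a_{(s,s')}]\big)=\sg_uH_u\,\sigma_u,   \label{eqn:child}
\end{equation}
where $\sigma_u$ is a piece on $Y(w_u)$ with the required blank factors. Here $\sg_u$ is $\sg_v$ times the signs of the inputs, and $H_u=q^E/H_v$, where $E$ is the sum of their exponents. Define
\[
\beta_u=\sg_uH_u\gamma(s,s').
\]
Applying $\R$ to~\eqref{eqn:child} gives~\eqref{eqn:inv1} for $u$, and the expansion of $\Phi$ becomes
\begin{equation}
\phi_v=\beta_v\sigma_v+\sum_{u\text{ child of }v}\beta_u\R\sigma_u.   \label{eqn:phi_v}
\end{equation}

It remains to specify $K_u$, $\Theta_u$, and the head of $u$, consistently with $H_u$. If $s'=0$, then $E=e_v+e_K(s)+3\kappa\Theta$. Thus $H_u=H_K(s)$ and $\sg_u=\sg_K(s)$, and~\eqref{eqn:coarse} shows that $\beta_u$ has kind $K_u=K(s)$. We put $\Theta_u=0$ and $i=0$.

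If $s'\ne0$, write $H_u=H_K(s)q^D$. Compared with the previous case, $E$ gains $3\kappa$ for each nonblank digit position, and possibly $3\kappa$ from the head. It loses $3\kappa$ for each blank name position. If position $0$ is blank, then $s=0$ and it also loses $e_v\le k_1<k$. Since $L\le6k$, we have $pL\le k/50$, and so
\[
3\kappa(k-k/50)-k\le D\le3\kappa(k+1).
\]
Put $\Theta_u=\lfloor D/(3\kappa)\rfloor-1$ and $i=D-3\kappa\Theta_u$, so that $3\kappa\le i<6\kappa$. As $\kappa\ge20$ and $k\ge50$, we obtain
\begin{equation}
0.9\,k\le\Theta_u\le k,   \label{eqn:Theta}
\end{equation}
which trivially holds for $s'=0$ as well. From $\e\le\lambda^{k_0}$, $q\le1/\lambda$, and~\eqref{eqn:inv2}, we find that $\min(\e,q\abs{\beta_v})\le\lambda^{k_*-2}$. Therefore~\eqref{eqn:fine} and~\eqref{eqn:k0} give
\[
\abs{\beta_u}\le\eta^{-1}\lambda^{k-2}q^{3\kappa(k+1)}\le\lambda^{k/5}\le\eta^2.
\]
Thus~\eqref{eqn:inv2} holds for $u$, and $\beta_u$ has kind $K_u\in\{\kC,\kD\}$.

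In both cases we give $u$ the head with index $(K,s,i,K_u,\sg_u)$. Then $H_u=q^{e_u+3\kappa\Theta_u-1/2}$, as required. This completes the recursion. The tree is finite by~\eqref{eqn:length}.

\begin{lemma}
\label{lem:distinct}
The letters can be chosen such that distinct nodes have distinct words.
\end{lemma}
\begin{proof}
Order the children of each node by increasing level, and choose their letters in this order. For a child $u$ with frequency $(s,s')$, call $s$ its \emph{type}. We require that, for each earlier sibling $u'$ and each $L$ with $\Theta_u\le L\le M$, the letters of $u$ and $u'$ differ in more than $pL$ of the first $L$ places. If the types of $u$ and $u'$ differ, we require this only for $L>k_1$. Letters from different alphabets count as different.

For uniformly random letters, \eqref{eqn:p} shows that a given requirement fails with probability at most $q^{-(5\kappa-1)\Theta_u-L/2}$. If $u$ has level $k$, then by~\eqref{eqn:Theta} the number of earlier siblings of each type is at most $q^{rk}\le q^{(5\kappa-1)\Theta_u}$. An earlier sibling of the same type exists only if $k\ge k_0$, in which case $L\ge45$. By~\eqref{eqn:k1}, the total probability of failure is less than $\sum_{L\ge45}q^{-L/2}+1/2<1$. Hence suitable letters exist.

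Suppose that two distinct nodes have the same word. Position $1$ shows that their generations have the same parity. If this parity is odd, it also determines their ancestor in generation $1$. Hence they have a last common ancestor $v$ of that parity, where a node counts as its own ancestor. No window is entirely blank, so neither node equals $v$. Thus each of the two words continues $w_v$ with a window. Let $u$ and $u'$ be the children of $v$ whose writers produced these two windows.

Both windows begin at the same position. Successive windows on a track have opposite flags, so the marks of the first window are exactly those that precede the first change of flag. The two windows therefore agree, up to trailing blanks.

Suppose that $u\ne u'$ and that $u$ is the later one. Let $1+L$ be the length of the window produced by $u$, so that $L\ge\Theta_u$. In all but at most $pL$ of its positions $1,\dots,L$ there is a mark, which shows that $u$ and $u'$ have the same letter there. If position $0$ is blank, then $L>k_1$. Otherwise $u$ and $u'$ have the same head, hence the same type. Either case contradicts the choice of letters. So $u=u'$. The window now determines the frequency, by Lemma~\ref{lem:writer}~(ii). Hence the two nodes descend from the same grandchild of $v$, which contradicts the choice of $v$.
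\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:tree}]
Let $W$ be the set of all words $w_v$ and put $\ell(w_v)=\ell_v$. The words of generations $0$ and $1$ are short. In later generations, every window other than an initial zone is at least half marked, and so these words are long. This proves~(i).

By Lemma~\ref{lem:distinct}, the functions $\phi_v$ have disjoint supports, and so their sum takes values in $\Delta$. Since the root has $\beta_v=0$, we find from~\eqref{eqn:phi_v} that
\[
\sum_v\phi_v=\sum_v\beta_v(\sigma_v+\R\sigma_v),
\]
which is self-dual.

Let $v$ have generation $j$, and let $T$ be the sum of the levels along the path from the root to $v$. From~\eqref{eqn:length} and~\eqref{eqn:Theta}, we obtain
\[
\ell_v\ge j/2+0.9\,T\quad\text{and}\quad\ell_{v^-}+\Theta_v\le j/2+T\le2\ell_v.
\]
If $\ell_v\le M/20$ and $M$ is large, then $k^*\ge0.4M-1\ge k_*$. Hence $\phi_v=\sigma_v\Phi(t)$ and $\lambda^{k^*-1}\le2^{-M/4}$, which proves~(ii).
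\end{proof}

\section{The packing}
\label{sec:packing}

The function in Proposition~\ref{pro:tree} occupies only a small part of its space. To prove Proposition~\ref{pro:selfdual}, we place copies of it on the blank coordinates of longer labels. Colours will keep the copies apart. With $C_0$ as in Proposition~\ref{pro:tree}, put
\[
\Gamma=4(C_0+2),\quad\theta=\frac1{32\Gamma},\quad G=64\Gamma,\quad\tau=\frac1{16\Gamma G},\quad\delta=\frac\tau{5\Gamma}.
\]
The colouring is a variant of Schulman's tree codes~\cite{Schu1996} in which the encoder may look ahead.

\begin{lemma}
\label{lem:colours}
There is a finite set $X$ such that, for each $m$, there are maps $\chi_1,\dots,\chi_m:\{0,1\}^{\mathbb N}\to X$ with the following properties. The value $\chi_i(b)$ depends only on the first $Gi$ entries of $b$. Moreover, if $L\ge1$, $j\ge0$, and $L+j\le m$, then
\[
\#\{i\le L:\chi_i(b)=\chi_{i+j}(b')\}\le\theta(L+j),
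\]
provided that $j\ge1$ or that $b$ and $b'$ differ within their first $L$ entries.
\end{lemma}
\begin{proof}
Choose all values independently and uniformly. For $j\ge1$, the $L$ coincidences are independent events of probability $1/\abs X$. For $j=0$, this holds for those with $i\ge L/G=\theta L/2$. Put $N=L+j$. A given inequality then fails with probability at most $2^N\abs X^{-\theta N/2}$, and only the first $GN$ entries of $b$ and $b'$ matter. It suffices to take $X$ so large that $\sum_{N\ge1}N4^{GN}2^N\abs X^{-\theta N/2}<1$.
\end{proof}

Apply Proposition~\ref{pro:tree} with this $X$ and $\delta$. Let $\Sigma\subseteq U$ be the union of the blank and all initial and marked zones. A uniformly random element of $\Sigma$ is blank with probability at least $4/\Gamma$, and marked with probability at most $\delta$. Let $m$ be large and let $M$ be the largest even integer not exceeding $m/(2\Gamma)$.

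Let $y\in\Sigma^m$ and $0\le t\le m/2$. We say that $y$ is \emph{good at $t$} if, for each $L\le m-t$, at least $L/\Gamma$ of the coordinates $y_{t+1},\dots,y_{t+L}$ are blank and at most $\tau L$ are marked. In particular, $y_{t+1}$ is then blank. We say that the prefix $(y_1,\dots,y_t)$ is \emph{quiet} if, for each $j\le t$, at most $\tau j$ of its last $j$ coordinates are marked.

If $y$ is good at $t$, its \emph{seed at $t$} is the set of labels obtained by letting each blank coordinate after $t$ range over $P$. Let $b$ be the indicator sequence of the blanks among $y_{t+1},\dots,y_m$, extended by zeros, and give position $t+i$ the colour $\chi_i(b)$. The \emph{copy} of this seed is the product of the following functions: the function of Proposition~\ref{pro:tree} on $z$ and the first $M$ blank positions after $t$; the function $\1_P(y_i)[x_i\cdot y_i]$ in each later blank position; and, in each remaining position, the function $[x_i\cdot y_i]$ restricted to the given value of $y_i$. Each copy is a self-dual function $\FF_q\perp B^m\to\Delta$.

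Each word $w\in W$ \emph{covers} the labels obtained from the seed by \emph{writing} the zones of $w$ in the corresponding blank positions. The copy vanishes at labels that none of its words covers, and the blank word covers the seed. For a long word, put $L=2\Gamma\ell(w)\le m/2$ and call $L$ its \emph{span}. Goodness implies that the word writes only in positions $t+1,\dots,t+L$, and it writes at least $L/(8\Gamma)$ marks there.

We select copies greedily. For $t=0,1,\dots,\lfloor m/2\rfloor$ in turn, consider each quiet prefix of length $t$. If some label with this prefix is good at $t$ and is not covered by a copy selected at an earlier time, then select the copies of all seeds at $t$ with this prefix.

\begin{lemma}
\label{lem:disjoint}
No label is covered by two selected copies.
\end{lemma}
\begin{proof}
Suppose that $y$ is covered by a word $w$ of one copy and by a word $w'$ of another. Let $b$ and $b'$ be the indicator sequences of their seeds.

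First assume that both copies were selected at the same time $t$. A seed is determined by $y$ and its indicator sequence, so $b\ne b'$. These sequences can differ only in positions written by $w$ or $w'$, and both begin with $1$. Hence one of the words is long. Say that $w$ is long and has the largest span $L$ among the long ones. Then $b$ and $b'$ differ within their first $L$ entries. Each mark written by $w$ is either a marked coordinate of the other seed, or is written by $w'$ in the same colour. By goodness and Lemma~\ref{lem:colours},
\[
L/(8\Gamma)\le\tau L+\theta L\le L/(16\Gamma),
\]
which is absurd.

Now assume that the copy of $w$ was selected at time $t$, and that of $w'$ at time $t-j$, where $j\ge1$. Suppose that $w'$ is long, with span $L$. As the prefix $(y_1,\dots,y_t)$ is quiet, $w'$ writes at most $\tau j$ marks in positions up to $t$. As before, it writes at most $\tau L+\theta L$ marks after position $t$. Hence
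\[
L/(8\Gamma)\le\tau j+L/(16\Gamma),
\]
which says that $GL\le j$. It follows that $w'$ writes only in positions up to $t$, and that the colours of its marks depend only on the first $j$ entries of $b'$. The same is trivially true if $w'$ is short.

Let $y'$ be any label that has the prefix $(y_1,\dots,y_t)$ and is good at $t$. Take a label in the earlier seed that agrees with $y$ in all positions not written by $w'$, and replace its coordinates after $t$ by those of $y'$. The result is good at $t-j$, since the defining inequalities can be added. Its seed has the same prefix of length $t-j$, so its copy was selected as well. In that copy, $w'$ writes the same zones in the same positions, and therefore covers $y'$. Thus all such $y'$ were covered before time $t$, contrary to the selection of the copy of $w$.
\end{proof}

\begin{lemma}
\label{lem:cover}
All but a proportion $O(q^{-cm})$ of the labels in $\Sigma^m$ are covered by a word $w$ with $\ell(w)\le M/20$ in a selected copy.
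\end{lemma}
\begin{proof}
For a uniformly random $y\in\Sigma^m$, put
\[
S_t=\sum_{i\le t}\Big(\1_{y_i\text{ blank}}-\frac1\Gamma-\frac1\tau\1_{y_i\text{ marked}}\Big).
\]
The summands are independent and bounded, are less than $1$, and have mean at least $2/\Gamma$. By Hoeffding's inequality, with probability $1-O(q^{-cm})$ we have $S_t\ge m/(2\Gamma)$ for all $t\ge m/2$, and $y$ has at most $2\delta m$ marked coordinates. Assume both.

For each integer $a$ with $0\le a<m/(2\Gamma)$, consider the last $t$ with $S_t\le a$. These times are distinct and less than $m/2$. At each of them all later sums exceed $S_t$, which implies that $y$ is good at $t$. So $y$ is good at no fewer than $m/(2\Gamma)$ times.

Each time at which the prefix of $y$ is not quiet is the right end of an interval in which the density of marked coordinates exceeds $\tau$. Choosing such intervals greedily from the right, we cover all these times by disjoint ones. Their number is therefore at most $2\delta m/\tau<m/(2\Gamma)$.

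Hence at some time $t$ the label $y$ is good and has a quiet prefix. By the selection rule, it is covered at time $t$ at the latest. The word $w$ that covers it has at most $2\delta m$ marks, and so $\ell(w)\le\max(1,8\delta m)\le M/20$.
\end{proof}

The last step passes from $\Sigma$ to the whole label space. It is an easy approximate form of the principle that a fixed set tiles in high dimension; compare~\cite{GruLeaTan2016}.

\begin{proof}[Proof of Proposition~\ref{pro:selfdual}]
Let $\phi_0$ be the sum of the selected copies. It is self-dual and vanishes at labels outside $\Sigma^m$. By Lemma~\ref{lem:disjoint}, it takes values in $\Delta$. By Lemma~\ref{lem:cover} and Proposition~\ref{pro:tree}~(ii), its value is a vertex at all but a proportion $O(q^{-cm})$ of the points with label in $\Sigma^m$.

Put $C_1=\lceil2\abs U/\abs\Sigma\rceil$ and $V=\FF_q\perp B^{C_1m}$. All but a proportion $O(q^{-cm})$ of the labels of $V$ have at least $m$ coordinates in $\Sigma$. Partition these labels according to the positions of the first $m$ such coordinates and the values of all other coordinates. Each class is a copy of $\Sigma^m$. On it, place $\phi_0$ multiplied by the self-dual functions $[x_i\cdot y_i]$, restricted to the fixed values of the other coordinates $y_i$. The sum over all classes has the required properties.

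Since $B$ and $C_1$ depend only on $q$, the dimensions of these spaces $V$ contain all large terms of a fixed arithmetic progression of odd integers. Every other large odd dimension is reached by multiplying by a bounded number of self-dual factors $[xy]$ in new variables. Small dimensions are absorbed in the implied constant.
\end{proof}

\end{document}
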